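# The exact size of the biorthogonal system of hyperbolic Fourier series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakan, Hedenmalm, Montes-Rodríguez, Radchenko and Viazovska constructed the system $H_n,M_n$ biorthogonal to $e^{i\pi nx},e^{-i\pi n/x}$ and proved that $(1+x^2)|H_n(x)|=O(n^2)$. Hedenmalm and Montes-Rodríguez improved this to $O(n\log^2n)$. We determine the supremum up to a bounded error and obtain an asymptotic formula for every $L^p$ norm of $H_n$. We also prove the Klein–Gordon interpolation formula for data summable with weight $\log\log n$, and show that no weight $o(\log\log n)$ suffices.

## 1. Introduction

For $\varphi\in L^1(\mathbb R)$ put
$$U_\varphi(\xi,\eta)=\int_{\mathbb R}e^{i\xi x+i\eta/x}\varphi(x)\,dx,\qquad \alpha_m(\varphi)=U_\varphi(-\pi m,0),\qquad \beta_m(\varphi)=U_\varphi(0,\pi m).$$
The function $U_\varphi$ solves the Klein–Gordon equation $U_{\xi\eta}+U=0$. The involution $J\varphi(x)=x^{-2}\varphi(-1/x)$ is an isometry of $L^1$, and $\beta_m(\varphi)=\alpha_m(J\varphi)$.

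### Known results

**(A)** Hedenmalm and Montes-Rodríguez [2, Theorem 3.1] proved that if $\varphi\in L^1(\mathbb R)$ and $\alpha_m(\varphi)=\beta_m(\varphi)=0$ for all $m\in\mathbb Z$, then $\varphi=0$.

**(B)** Bakan, Hedenmalm, Montes-Rodríguez, Radchenko and Viazovska [1] constructed smooth integrable functions $H_n$ ($n\in\mathbb Z$) and $M_n=JH_n$ ($n\neq0$) with
$$\alpha_m(H_n)=\delta_{mn}\quad(m\in\mathbb Z),\qquad \beta_m(H_n)=0\quad(m\ne0).$$

Their main theorem gives the estimate
$$|H_n(x)|+|M_n(x)|\le\frac{\pi^6n^2}{1+x^2}\qquad(n\ne0).\tag{1.1}$$
From it they deduce the interpolation formula
$$U_\varphi=\alpha_0(\varphi)U_{H_0}+\sum_{n\ne0}\big(\alpha_n(\varphi)U_{H_n}+\beta_n(\varphi)U_{M_n}\big)\tag{1.2}$$
under the condition $\sum n^2(|\alpha_n|+|\beta_n|)<\infty$.

The best improvement of (1.1) that I know is due to Hedenmalm and Montes-Rodríguez [3], who replace $\pi^6n^2$ by $O(|n|\log^2(|n|+1))$. Their $A_n,B_n$ are our $H_{-n},M_{-n}$. They also bound $\|H_n\|_1$ from above and study (1.2). To my knowledge, the true order of growth of $H_n$ was not known in any $L^p$ norm.

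### New results

Write $e(t)=e^{2\pi it}$ and $e_n(x)=e^{i\pi nx}$. The letters $q,r$ always denote **odd positive integers**, and $\sum'_{d\mid n}$ runs over the odd positive divisors of $n$. Put
$$s(n)={\sum_{d\mid n}}'\frac1d,\qquad s_3(n)={\sum_{d\mid n}}'\frac1{d^3}.$$
Then $1\le s(n)\ll\log\log(3|n|)$ and $1\le s_3(n)<\frac78\zeta(3)$. Implied constants are absolute unless indicated. By (A), $H_{-n}(x)=H_n(-x)=\overline{H_n(x)}$, so it suffices to estimate $H_n$ for $n\ge1$.

**Theorem 1.** For $n\ge1$ the following hold, and they also hold with $M_n$ in place of $H_n$.

(a) We have
$$\sup_{x\in\mathbb R}\,(1+x^2)|H_n(x)|=\frac{24}{\pi^3}\,s_3(n)\,n+O(1),\qquad |H_n(x)|\ll\frac{\log 2n}{|1-x^2|}.$$

(b) We have
$$\|H_n\|_1=\frac8{\pi^2}{\sum_{d\mid n}}'\frac1d\log_+\frac n{d^2}+O(s(n)).$$
In particular $\|H_n\|_1\sim\frac8{\pi^2}s(n)\log n$ as $n\to\infty$.

(c) For fixed $1<p\le\infty$, with $\Psi_n$ as in (1.3) below,
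$$\|H_n\|_p=\pi\,(n/4)^{1-1/p}\big(\|\Psi_n\|_p+o(1)\big)\asymp_p n^{1-1/p}.$$

Thus $\pi^6n^2$ in (1.1) can be replaced by $42\zeta(3)\pi^{-3}|n|+O(1)$. The constant $42\zeta(3)\pi^{-3}=1.628\ldots$ is best possible, because the suprema for $H_n$ and $M_n$ are both attained at $x=1$ up to $O(1)$. Since the functionals $\alpha_n$ have norm one, part (b) also shows that the system is not a Schauder basis of $L^1(\mathbb R)$ in any ordering.

**Theorem 2.**

(a) For $n\ne0$, $\ \sup_{\mathbb R^2}|U_{H_n}|=\sup_{\mathbb R^2}|U_{M_n}|\asymp s(n)$.

(b) If $\varphi\in L^1(\mathbb R)$ and $\sum_{n\ne0}s(n)(|\alpha_n(\varphi)|+|\beta_n(\varphi)|)<\infty$, then (1.2) holds, with absolute and uniform convergence on $\mathbb R^2$. In particular the weight $\log\log(3|n|)$ suffices.

(c) If $0\le w(n)=o(\log\log n)$, there is $\varphi\in L^1(\mathbb R)$ with $\sum_{n\ne0}w(|n|)(|\alpha_n(\varphi)|+|\beta_n(\varphi)|)<\infty$ for which the series in (1.2) diverges at $(-\pi/2,0)$.

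Since $\|H_n\|_1\gg s(n)\log n$, Theorem 2(b) cannot be obtained by summing $L^1$ norms.

Both theorems come from an explicit approximation of $H_n$. With $\mu$ the Möbius function, define
$$\lambda(v)=1-\int_0^1e(-vt)\,dt,\qquad \Lambda(v)=\sum_q\frac{\mu(q)}{q^2}\lambda\Big(\frac v{q^2}\Big),$$
$$\Lambda_n(v)={\sum_{d\mid n}}'\frac1d\Lambda\Big(\frac v{d^2}\Big),\qquad \Psi_n(v)=\frac{\Lambda_n(v)}{2\pi iv}.\tag{1.3}$$
Put
$$P_n(x)=\frac{(-1)^n}{2(x^2-1)}\,\Lambda_n\Big(n\,\frac{1-x}{1+x}\Big)\quad(x\ge0),\qquad P_n(x)=\overline{P_n(-x)}\quad(x<0).$$
The singularities at $v=0$ and $x=\pm1$ are removable. Let $\delta(x)=\big|1-|x|\big|/(1+|x|)$.

**Theorem 3.** For $n\ge1$ write $H_n=P_n+R_n$. Then $M_n=-P_n+JR_n$, and
$$\|R_n\|_1\ll1,\qquad (1+x^2)|R_n(x)|\ll\min\Big(1+n\delta(x),\ \sqrt n,\ \frac{\log2n}{\delta(x)}\Big).$$
Moreover, $R_n\to0$ weakly in $L^1(\mathbb R)$.

The numbers $\int fH_n$ and $\int fM_n$ are the hyperbolic Fourier coefficients of $f$ of index $-n$. The next result replaces the Riemann–Lebesgue lemma for them.

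**Corollary 4.** Let $f\in L^\infty(\mathbb R)$ be Lipschitz near $\pm1$, and put
$$\ell(f)=\mathrm{p.v.}\!\int_{\mathbb R}\frac{f(x)}{x^2-1}\,dx-\frac{\pi i}2\big(f(1)-f(-1)\big).$$
As $n\to+\infty$, both $\int fH_n$ and $-\int fM_n$ equal $\frac4{\pi^2}(-1)^ns(n)\ell(f)+o(1)$.

### Method and credit

We solve the transfer-operator equations noted in [1, §1.4], which go back to [2], by a regularized sum over part of the theta group. Poincaré-type series of this kind were introduced into Fourier interpolation by Stoller [6]. Radchenko and Sun [5] treated weight two using Kloosterman sums. The quantity $(-1)^nn\,s(n)$ already appears in their four-dimensional interpolation formula, which parallels the case $f(x)=e^{i\xi x}$ of Corollary 4. The additional ingredients here are an analysis uniform up to $x=\pm1$, a mean-square estimate that removes all logarithms from $\|R_n\|_1$, and a uniqueness lemma beyond $L^1$.

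Besides (A), (B) and classical estimates for primes and divisors, we use only Weil's bound for Kloosterman sums [4, Corollary 11.12]:
$$|S(m,n;q)|\le\tau(q)\,(m,n,q)^{1/2}q^{1/2}.$$
Here $S(m,n;q)=\sum_{x\bmod q,\ (x,q)=1}e((mx+n\bar x)/q)$, where $x\bar x\equiv1\pmod q$, and $\tau$ counts divisors.

## 2. The main term

We have $\lambda(0)=0$, $|\lambda'|\le\pi$ and $|\lambda(v)-1|\le\min(1,1/|v|)$. Also $\sum_q\mu(q)q^{-2}=8/\pi^2$ and $\sum_q\mu(q)q^{-4}=96/\pi^4$. Hence $\Lambda(0)=0$, $\Lambda(-v)=\overline{\Lambda(v)}$, and
$$|\Lambda|+|\Lambda'|\ll1,\qquad \Big|\Lambda(v)-\frac8{\pi^2}\Big|\le\sum_q\min\big(q^{-2},|v|^{-1}\big)\ll|v|^{-1/2}.\tag{2.1}$$
The Ramanujan sums $c_q(n)=S(0,n;q)=\sum_{d\mid(q,n)}d\mu(q/d)$ are bounded in $q$ for fixed $n\geq1$, and this formula for them gives
$$\Lambda_n(v)=\sum_q\frac{c_q(n)}{q^2}\lambda\Big(\frac v{q^2}\Big),\qquad \sum_q\frac{c_q(n)}{q^2}=\frac8{\pi^2}s(n).\tag{2.2}$$

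Integration by parts gives $\lambda(v)=2\pi iv\int_0^1(1-t)e(-vt)\,dt$. Therefore $\Psi_1(v)=\int_0^1W(t)e(-vt)\,dt$, where
$$W(t)=\sum_q\frac{\mu(q)}{q^2}(1-q^2t)_+\ge(1-t)\Big(1-\sum_{q\ge3}q^{-2}\Big)\ge0.$$
So $|\Psi_1|\le\Psi_1(0)=48/\pi^4$, and $\operatorname{Re}\Psi_1(v)\ge\frac12\Psi_1(0)$ for $|v|\le\frac16$. Since $\Psi_n(v)=\sum'_{d\mid n}d^{-3}\Psi_1(v/d^2)$, we obtain
$$|\Psi_n|\le\Psi_n(0)=\frac{48}{\pi^4}s_3(n),\qquad |\Psi_n(v)|\ge\tfrac12\Psi_n(0)\quad(|v|\le\tfrac16),\tag{2.3}$$
$$|\Psi_n(v)|\ll\sum_{d\ge1}d^{-3}\min\Big(1,\frac{d^2}{|v|}\Big)\ll\frac{\log(2+|v|)}{1+|v|}.\tag{2.4}$$

For $x\geq0$ put $y=(1-x)/(1+x)$. Then
$$|y|=\delta(x),\qquad 1+x=\frac2{1+y},\qquad \frac{|dx|}{x^2-1}=-\frac{|dy|}{2y}.$$
Replacing $x$ by $1/x$ changes the sign of $y$, so $JP_n=-P_n$. This gives $M_n=-P_n+JR_n$. We also have
$$|P_n(x)|=\frac{\pi n}4(1+y)^2|\Psi_n(ny)|,\qquad (1+x^2)|P_n(x)|=\frac{\pi n}2(1+y^2)|\Psi_n(ny)|.\tag{2.5}$$

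For $N,\varepsilon>0$ define
$$h_N(x)=\frac{\Lambda(Ny)}{2(x^2-1)}\quad(x\ge0),\qquad K_\varepsilon(x)=\frac4{\pi^2}\,\frac{\mathbf 1_{\delta(x)>\varepsilon}}{x^2-1}\quad(x\in\mathbb R),$$
and $h_N(x)=\overline{h_N(-x)}$ for $x<0$. Then
$$P_n=(-1)^n{\sum_{d\mid n}}'\frac1d\,h_{n/d^2},\qquad \|K_\varepsilon\|_1=\frac8{\pi^2}\log_+\frac1\varepsilon.\tag{2.6}$$
By (2.1),
$$\|h_N-K_{1/N}\|_1\le\int_0^\infty\Big|\Lambda(v)-\frac8{\pi^2}\mathbf 1_{v>1}\Big|\frac{dv}v\ll1.\tag{2.7}$$

## 3. An exact formula for the remainder

Let $I=(-1,1)$ and $\phi_k(x)=1/(2k-x)$. For functions on $I$ put
$$T_\sigma f(x)=\sum_{k\in\mathbb Z\setminus\{0\}}|2k-x|^{-2\sigma}f(\phi_k(x)),\qquad T=T_1.$$
The function $\rho(x)=1/(1-x^2)$ satisfies $T\rho=\rho$, by telescoping.

For $\varphi\in L^1(\mathbb R)$, the periodization $\sum_k\varphi(x-2k)$ equals $\varphi+TJ\varphi$ on $I$. Hence the functions $\varphi^\pm=(\varphi\mp J\varphi)|_I$ satisfy
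$$\int_I(\varphi^\pm\mp T\varphi^\pm)\,e_{-m}\,dx=\alpha_m(\varphi)\mp\beta_m(\varphi)\qquad(m\in\mathbb Z).\tag{3.1}$$

Fix $n\ge1$. Put
$$\omega_q^\pm(r)=(\pm1)^{(q-r)/2}\,\mathbf 1_{(q,r)=1}\,e(n\bar r/q),\qquad \nu_q^+=\frac{c_q(n)}{2q},\qquad \nu_q^-=0.$$
For $z\ge1$ and $1\le\sigma\le2$ let
$$g(t)=(qz+t)^{-2\sigma}e\Big(-\frac n{q(qz+t)}\Big),$$
$$F_q^\pm(z,\sigma)=\sum_r\omega^\pm_q(r)g(r),\qquad E_q^\pm(z,\sigma)=F_q^\pm(z,\sigma)-\nu_q^\pm\int_0^\infty g(t)\,dt.$$
We omit $\sigma$ when it equals $1$. In that case the substitution $u=qz/(qz+t)$ gives
$$\int_0^\infty g(t)\,dt=\frac1{qz}\Big(1-\lambda\Big(\frac n{q^2z}\Big)\Big),\qquad\text{so}\qquad\Big|\int_0^\infty g(t)\,dt\Big|\le\frac qn.\tag{3.2}$$

**Lemma 5.** Uniformly in all parameters,
$$|E_q^\pm(z,\sigma)|\ll\min\Big(\frac1{qz},\ \frac1{q^{4/3}z^2}\Big(1+\frac n{q^2z}\Big)\Big).$$

*Proof.* The first bound follows by taking absolute values. For the second, use the expansion
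$$\omega_q^+(r)=\frac1q\sum_{m\bmod q}S(-m,n;q)\,e(mr/q)$$
and sum over $r\le t$ in one of the two odd classes modulo $4$. The term $m=0$ gives $c_q(n)t/(4q)+O(1)$. For $m\not\equiv0$ the geometric sum is $O(1/\operatorname{dist}(4m/q,\mathbb Z))$. Multiplication by $4$ permutes the residues modulo $q$ and preserves $(m,q)$. By Weil's bound these terms therefore contribute
$$\ll\tau(q)q^{1/2}\sum_{1\le m<q}\frac{(m,q)^{1/2}}m\ll\tau(q)^2q^{1/2}\log2q\ll q^{2/3}.$$
Adding or subtracting the two classes gives
$$\sum_{r\le t}\omega_q^\pm(r)=\nu_q^\pm t+O(q^{2/3})\qquad(t\ge0).$$
Partial summation yields $|E_q^\pm|\ll q^{2/3}\int_0^\infty|g'|$. The bound follows from $|g'(t)|\ll(qz+t)^{-3}+nq^{-1}(qz+t)^{-4}$. ∎

Put $E^\pm(z)=\sum_qE_q^\pm(z)$.

**Proposition 6.** For $0\le x<1$ and $z=(1+x)/(1-x)$,
$$H_n(x)=P_n(x)+\frac{(-1)^n}4(z+1)^2\big(E^-(z)+E^+(z)\big),$$
$$M_n(x)=-P_n(x)+\frac{(-1)^n}4(z+1)^2\big(E^-(z)-E^+(z)\big).$$

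*Proof.* **Step 1: a regularized solution.** Let $\mathcal P$ be the set of pairs $(c,d)$ of coprime integers of opposite parity with $|c|<|d|$, taken up to a common sign. For such a pair choose integers $a,b$ with $ad-bc=1$ and $a+b$ odd, and put $\gamma(x)=(ax+b)/(cx+d)$. The row $(a,b)$ exists and is unique up to even multiples of $(c,d)$. So $e_n(\gamma(x))$ depends only on the element of $\mathcal P$. For $1<\sigma\le2$ and $x\in I$ define
$$G^\pm_\sigma(x)=\sum_{\mathcal P}(\pm1)^c\,\frac{e_n(\gamma(x))}{|cx+d|^{2\sigma}}.$$
The series converges absolutely because $|cx+d|\ge(1-|x|)|d|$. Changing the signs of $b$ and $c$ shows that $G_\sigma^\pm(-x)=\overline{G_\sigma^\pm(x)}$.

Normalize $d>0$. The map $\gamma\circ\phi_k$ has matrix
$$\begin{pmatrix}-b&a+2kb\\-d&c+2kd\end{pmatrix},$$
whose top row again has odd sum. The assignment $((c,d),k)\mapsto(-d,c+2kd)$ is a bijection from $\mathcal P\times(\mathbb Z\setminus\{0\})$ onto $\mathcal P\setminus\{(0,1)\}$. Indeed, suppose $(-d,d')\in\mathcal P$ with $d>0$. By parity, $d'$ is not an odd multiple of $d$. So $d'=c+2kd$ uniquely with $|c|<d$, and $k\ne0$ because $|d'|>d$. This assignment reverses the parity of the first entry. Therefore
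$$G_\sigma^\pm=e_n\pm T_\sigma G_\sigma^\pm.\tag{3.3}$$

**Step 2: coordinates at $x=1$.** The substitution $q=d+c$, $r=d-c$ identifies $\mathcal P$ with the coprime pairs of odd positive integers. We have
$$cx+d=\frac{qz+r}{z+1},\qquad \gamma(x)=\frac{a+b}q-\frac2{q(qz+r)}.$$
Write $a+b=q+2j$. Modulo $q$ we have $2jr\equiv2(a+b)d\equiv2(ad-bc)=2$, so $j\equiv\bar r$. Hence for $0\le x<1$,
$$G_\sigma^\pm(x)=(-1)^n(z+1)^{2\sigma}\sum_qF_q^\pm(z,\sigma).\tag{3.4}$$

**Step 3: the limit $\sigma\to1$.** For fixed $n$ we have $|\nu_q^\pm\int_0^\infty g|\ll_nq^{-2}$. By Lemma 5, the series in (3.4) thus converges uniformly for $z\ge1$ and $1\le\sigma\le2$. Together with the symmetry in $x$, this shows that $G^\pm_\sigma(x)$ extends continuously to $I\times[1,2]$.

For fixed $x\in I$, all the points $\phi_k(x)$ lie in one compact subset of $I$. By dominated convergence, (3.3) therefore holds at $\sigma=1$.

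Put $\kappa=16\pi^{-2}(-1)^ns(n)$, $G^+=G_1^+-\kappa\rho$ and $G^-=G_1^-$. Since $T\rho=\rho$,
$$G^\pm\mp TG^\pm=e_n.$$
Using (2.2), (3.2), (3.4) and $(z+1)^2/z=4\rho(x)$, we find on $[0,1)$ that
$$G^+=4P_n+(-1)^n(z+1)^2E^+,\qquad G^-=(-1)^n(z+1)^2E^-.$$
By (2.5), Lemma 5 and symmetry, $G^+$ and $G^-$ are bounded on $I$.

**Step 4: identification.** Define $\varphi\in L^1(\mathbb R)$ by
$$\varphi|_I=\tfrac14(G^-+G^+),\qquad (J\varphi)|_I=\tfrac14(G^--G^+).$$
Then $\varphi^\pm=G^\pm/2$. By (3.1), $\alpha_m(\varphi)=\delta_{mn}$ and $\beta_m(\varphi)=0$ for all $m$. By (A), $\varphi=H_n$ almost everywhere. Both formulas follow by continuity. ∎

## 4. Proof of Theorem 3

Proposition 6 describes $R_n$ and $JR_n$ on $(0,1)$. Since $R_n(-x)=\overline{R_n(x)}$ for $x\neq0$, it describes $R_n$ on the whole line. With $z=1/\delta(x)$ and $x\neq\pm1$, it gives
$$(1+x^2)|R_n(x)|\ll z^2\sum_\pm|E^\pm(z)|,\qquad \|R_n\|_1\ll\sum_\pm\int_1^\infty|E^\pm(z)|\,dz.\tag{4.1}$$

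**Pointwise bounds.** By Lemma 5,
$$z^2|E^\pm(z)|\ll\sum_q\min\Big(\frac zq,\ q^{-4/3}+\frac nz\,q^{-10/3}\Big).$$
Using the second entry of the minimum gives $O(1+n/z)$. The minimum is also at most $q^{-4/3}+n^{1/2}q^{-13/6}$, which gives $O(\sqrt n)$. Using the first entry for $q\le n$ and the second for $q>n$ gives $O(z\log2n)$. The bounds extend to $x=\pm1$ by continuity.

**The $L^1$ bound.** Lemma 5 is weak when $q^2z$ is much smaller than $n$. In that range we use oscillation in $z$. Let $Q,Z\in\{1,2,4,\dots\}$.

**Lemma 7.** We have
$$\int_Z^{2Z}\Big|\sum_{Q\le q<2Q}F_q^\pm(z)\Big|\,dz\ll(QZ)^{-1/2}+(Q^2Z/n)^{1/4}.$$

*Proof.* For $j\ge0$ put $Y=2^jQZ$. Let $S_j(z)$ be the part of the double sum over $q,r$ with $Y-QZ<r\le2Y-QZ$. It has at most $QY$ terms, and in each of them $L=qz+r$ lies in $[Y,5Y]$.

Expand $|S_j|^2$. Apart from constant coefficients of modulus at most one, its terms are
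$$\frac{e(\theta)}{L^2L_1^2},\qquad L_1=q_1z+r_1,\qquad \theta=\frac n{q_1L_1}-\frac n{qL}.$$
Note that $\theta'(z)=n(L^{-2}-L_1^{-2})$. Let $\Delta>0$, and split the integral of each term according to whether $|L-L_1|<\Delta$.

For fixed $z,q,r,q_1$, at most $2\Delta+1$ values of $r_1$ satisfy $|L-L_1|<\Delta$. These parts contribute $O(ZQ^2Y^{-3}(1+\Delta))$ in total.

The set of $z\in[Z,2Z]$ where $|L-L_1|\ge\Delta$ consists of at most two intervals. On each of them,
$$\frac{e(\theta)}{L^2L_1^2}=\frac1{2\pi in\,(L_1^2-L^2)}\,\frac d{dz}e(\theta).$$
Here $L_1^2-L^2$ is a real polynomial of degree at most two, of modulus at least $2\Delta Y$. Its reciprocal therefore has supremum and total variation $O(1/(\Delta Y))$. After integration by parts, these parts contribute $O(Q^2Y/(n\Delta))$ in total.

Choose $\Delta=Y^2/\sqrt{nZ}$. Then
$$Z\int_Z^{2Z}|S_j|^2\,dz\ll8^{-j}(QZ)^{-1}+2^{-j}(Q^2Z/n)^{1/2}.$$
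Apply the Cauchy–Schwarz inequality and sum over $j$. ∎

Put $X=QZ$, $t=Q^2Z/n$, and
$$\mathcal B(Q,Z)=\int_Z^{2Z}\Big|\sum_{Q\le q<2Q}E_q^\pm(z)\Big|\,dz.$$
Lemma 7 and (3.2) give $\mathcal B\ll X^{-1/2}+t^{1/4}+t$. Lemma 5 gives
$$\mathcal B\ll Q^{-1/3}Z^{-1}(1+1/t)\le X^{-1/3}(1+1/t).$$
Use the first estimate when $t\le X^{-1/4}$ and the second otherwise. Uniformly in $n$, we obtain
$$\mathcal B(Q,Z)\ll(QZ)^{-1/16}.\tag{4.2}$$
This is summable over dyadic $Q$ and $Z$. By (4.1), $\|R_n\|_1\ll1$.

**Weak convergence.** By Proposition 6 and (4.2), it suffices to show that $\int_Z^{2Z}fE_q^\pm\,dz\to0$ as $n\to\infty$, for fixed $q,Z$ and bounded $f$. The series defining $F_q^\pm$ converges uniformly in $n$ and $z$. The integral of each term against $f$ tends to zero by the Riemann–Lebesgue lemma, after the substitution $u=1/(q(qz+r))$. Finally, $|F_q^\pm-E_q^\pm|\le q/n$ by (3.2). This proves Theorem 3. ∎

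Combining Theorem 3 with (2.6) and (2.7), we record
$$\Big\|H_n-(-1)^n{\sum_{d\mid n}}'\frac1d\,K_{d^2/n}\Big\|_1\ll s(n).\tag{4.3}$$

## 5. Proofs of Theorem 1 and Corollary 4

Parts (a) and (b) of Theorem 1 are invariant under $J$, so it suffices to prove them for $H_n$.

**Proof of Theorem 1(a).** By (2.3) and (2.4), there is an absolute constant $V$ such that $|\Psi_n(v)|\le\frac14\Psi_n(0)$ for $|v|>V$.

If $n\delta(x)\le V$, then (2.5) and Theorem 3 give
$$(1+x^2)|H_n(x)|\le\frac{\pi n}2\Big(1+\frac{V^2}{n^2}\Big)\Psi_n(0)+O(1)=\frac{\pi n}2\Psi_n(0)+O(1),$$
with equality up to $O(1)$ at $x=\pm1$. If $n\delta(x)>V$, they give
$$(1+x^2)|H_n(x)|\le\frac{\pi n}4\Psi_n(0)+O(\sqrt n)\le\frac{\pi n}2\Psi_n(0)+O(1).$$
Since $\frac\pi2\Psi_n(0)=24\pi^{-3}s_3(n)$, the first assertion follows.

For the second, (2.1) gives $|P_n(x)|\ll s(n)/|1-x^2|$. Combine this with the last pointwise bound of Theorem 3 and the inequality $(1+x^2)\delta(x)\ge\frac12|1-x^2|$. ∎

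**Proof of Theorem 1(b).** At each point, the nonzero values $K_\varepsilon(x)$ all have the same sign. So the first formula follows from (4.3) and (2.6).

For the asymptotic equivalence, note that $0\le\log n-\log_+(n/d^2)\le2\log d$. Writing $\log d$ as the sum of $\log p$ over the prime powers $p^j$ dividing $d$, we get
$${\sum_{d\mid n}}'\frac{\log d}d\le s(n)\sum_{p\mid n}\frac{\log p}{p-1}\ll s(n)\log\log3n.$$
The last step follows by splitting the primes at $\log n$. ∎

**Proof of Theorem 1(c).** Both $R_n$ and $JR_n$ have $L^1$ norm $O(1)$ and supremum $O(\sqrt n)$. Their $L^p$ norms are therefore $O(n^{(1-1/p)/2})=o(n^{1-1/p})$. For $p<\infty$, (2.5) gives
$$\|P_n\|_p^p=\pi^p(n/4)^{p-1}\int_{-n}^n(1+v/n)^{2p-2}|\Psi_n(v)|^p\,dv.$$
The majorant in (2.4) is independent of $n$ and lies in $L^p$. So the integral equals $\|\Psi_n\|_p^p+o(1)$.

For $p=\infty$, the same majorant gives $\sup_{|v|\le n}(1+v/n)^2|\Psi_n(v)|=\Psi_n(0)+o(1)$. Finally, $\|\Psi_n\|_p\asymp_p1$ by (2.3) and (2.4). ∎

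**Proof of Corollary 4.** Put $\tilde f(y)=f\big(\frac{1-y}{1+y}\big)$. Then
$$\int_0^\infty fh_N\,dx=-\frac14\int_{-1}^1\frac{\tilde f(y)-f(1)}y\,\Lambda(Ny)\,dy-\frac{f(1)}4\int_{-N}^N\frac{\Lambda(v)}v\,dv.$$
The difference quotient is bounded. By (2.1), replacing $\Lambda(Ny)$ by $8/\pi^2$ in the first integral costs $O_f(N^{-1/2})$.

Since $\operatorname{Im}\lambda(v)=(1-\cos2\pi v)/(2\pi v)$, we have $\int_0^\infty\operatorname{Im}\lambda(v)\,dv/v=\pi/2$. Hence the second integral is
$$2i\int_0^N\operatorname{Im}\Lambda(v)\,\frac{dv}v=\frac{8i}\pi+O(N^{-1/2}).$$
Treating $x<0$ by conjugation, we obtain $\int_{\mathbb R}fh_N=\frac4{\pi^2}\ell(f)+O_f(N^{-1/2})$ for every $N>0$. By (2.6),
$$\int fP_n=\frac4{\pi^2}(-1)^ns(n)\ell(f)+O_f\big(\tau(n)n^{-1/2}\big).$$
The corollary follows because $R_n$ and $JR_n$ tend weakly to zero. ∎

## 6. Proof of Theorem 2

**Lemma 8.** Uniformly in $n\ne0$, $\varepsilon\ge0$ and $\xi,\eta\in\mathbb R$,
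$$\Big|\int_{\delta(x)>\varepsilon}e^{i\xi x+i\eta/x}H_n(x)\,dx\Big|\ll s(n).$$
The same holds for $M_n$.

*Proof.* Since $\delta$ is invariant under $x\mapsto-x$ and $x\mapsto-1/x$, it suffices to treat $H_n$ with $n\ge1$. We have $\mathbf 1_{\delta>\varepsilon}K_{\varepsilon'}=K_{\max(\varepsilon,\varepsilon')}$. By (4.3), it therefore suffices to bound $U_{K_\varepsilon}$ uniformly in $\varepsilon>0$. By symmetry we need only consider the integral over $x>0$.

Substitute $x=e^t$, pair $t$ with $-t$, and put $u=\sinh t$. Up to a constant factor, the integral becomes
$$\int_{u_0}^\infty e^{iA\sqrt{1+u^2}}\,\frac{\sin Bu}{u\sqrt{1+u^2}}\,du,\qquad A=\xi+\eta,\quad B=\xi-\eta,$$
for some $u_0\in(0,\infty]$. We may assume $B\ne0$. The ranges $u\le1/|B|$, $u\ge1$ and $|B|/2\le|A|u\le3|B|$ contribute at most $1$, $1$ and $\log6$, respectively.

What remains is at most two intervals inside $[1/|B|,1]$. On each, the derivatives of the phases $A\sqrt{1+u^2}\pm Bu$ are monotone and of modulus at least $|B|/2$. The amplitude $1/(u\sqrt{1+u^2})$ is monotone and at most $|B|$. Integration by parts gives $O(1)$. ∎

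**Proof of Theorem 2(a).** The two suprema agree because $U_{M_n}(\xi,\eta)=U_{H_n}(-\eta,-\xi)$. Lemma 8 gives the upper bound.

For $f(x)=e^{i\xi x}$ we have $\ell(f)=\pi(\sin\xi-\sin|\xi|)$. By Corollary 4,
$$U_{H_n}(-\pi/2,0)=-\frac8\pi(-1)^ns(n)+o(1)\qquad(n\to+\infty).\tag{6.1}$$
Together with $U_{H_n}(-\pi n,0)=1$, this gives the lower bound. ∎

Under the hypothesis of (b), the expansion of $\varphi$ need not converge in $L^1$, so we need an extension of (A). Let $I_j=[-\frac j{j+1},\frac j{j+1}]$. The sets $\phi_k(I_j)$, $k\ne0$, are disjoint and contained in $I_{j+1}$. Hence
$$\int_{I_j}T|f|\le\int_{I_{j+1}}|f|.\tag{6.2}$$
In particular, $T$ is continuous on $L^1_{\rm loc}(I)$. Note also that $\int_{I_j}\rho=\log(2j+1)$.

**Lemma 9.** Let $f\in L^1_{\rm loc}(I)$ satisfy $f=Tf$ or $f=-Tf$. If $\int_{I_j}|f|=o(\log j)$, then $f=0$.

*Proof.* Put $g=(\rho^2+|f|^2)^{1/2}$. As functions with values in $\mathbb R\times\mathbb C$, we have $(\rho,\pm f)=T(\rho,f)$. The triangle inequality gives $g\le Tg$. By (6.2),
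$$0\le\int_{I_j}(Tg-g)\le\int_{I_{j+1}\setminus I_j}g.$$
The middle expression is nondecreasing in $j$. The right side has lower limit zero, because $\int_{I_j}g=O(\log j)$. Thus $Tg=g$ almost everywhere.

Equality in the triangle inequality shows that, for almost every $x$, all the vectors $(\rho,f)(\phi_k(x))$ are positive multiples of $(\rho,\pm f)(x)$. So the bounded function $u=\rho/g$ satisfies $u\circ\phi_k=u$ for all $k\ne0$.

Extend $u$ to $\mathbb R$ with period $2$. Since $\phi_k(x)=-1/(x-2k)$, we get $u(-1/t)=u(t)$ for almost every $|t|>1$, and hence for almost every real $t$. For $n\ne0$, the periodizations of $H_n$ and $M_n$ are $e_n/2$ and $0$, by (B). Therefore
$$\frac12\int_Iu\,e_n=\int_{\mathbb R}uH_n=\int_{\mathbb R}uM_n=0.$$
So $u$ is constant, which means that $|f|=C\rho$ for a constant $C$. The growth hypothesis forces $C=0$. ∎

**Proof of Theorem 2(b).** Write $\alpha_n=\alpha_n(\varphi)$ and $\beta_n=\beta_n(\varphi)$. For $0<\varepsilon<1$ put $\|f\|_{(\varepsilon)}=\int_{\delta>\varepsilon}|f|$. By (4.3) and (2.6),
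$$\|H_n\|_{(\varepsilon)}=\|M_n\|_{(\varepsilon)}\ll s(n)\big(1+\log(1/\varepsilon)\big).\tag{6.3}$$
Hence the functions
$$\psi_N=\varphi-\alpha_0H_0-\sum_{0<|n|\le N}(\alpha_nH_n+\beta_nM_n)$$
converge to a function $\psi$ in each of these seminorms.

Each term of the series is integrable. Dividing by $\log(1/\varepsilon)$ and using (6.3) for dominated convergence in $n$, we get $\|\psi\|_{(\varepsilon)}=o(\log(1/\varepsilon))$ as $\varepsilon\to0$. Since $\delta\ge1/(2j+1)$ on $I_j$, it follows that $\int_{I_j}|\psi^\pm|=o(\log j)$.

By (3.1) and biorthogonality,
$$\psi_N^\pm\mp T\psi_N^\pm=\frac12\sum_{|m|>N}(\alpha_m\mp\beta_m)e_m\quad\text{a.e. on }I.$$
The right side tends to zero uniformly. By (6.2), $\psi^\pm=\pm T\psi^\pm$. Lemma 9 gives $\psi^+=\psi^-=0$, so $\psi=0$.

We may therefore integrate the expansion of $\varphi$ term by term against $e^{i\xi x+i\eta/x}$ over $\{\delta>\varepsilon\}$. By Lemma 8, the $n$th term of the resulting series is $O(s(n)(|\alpha_n|+|\beta_n|))$, uniformly in $\varepsilon,\xi,\eta$. Letting $\varepsilon\to0$ proves (1.2), with absolute and uniform convergence. ∎

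**Proof of Theorem 2(c).** We first find arbitrarily large odd $n<n'\le2n$ with
$$s(n)\gg\log\log n,\qquad \|H_n-H_{n'}\|_1\ll1.\tag{6.4}$$

Let $D$ be the product of the odd primes up to a large bound. The estimates of Mertens and Chebyshev give $s(D)\asymp\log\log D$. The interval $(D,2D]$ contains $\gg D/\log D$ primes, so it contains primes $p<p'$ with $p'/p-1\ll(\log D)/D$. Take $n=pD$ and $n'=p'D$. The first condition in (6.4) then holds.

For $\vartheta>1$ and $N>0$, (2.1) gives
$$\|h_N-h_{\vartheta N}\|_1\ll\int_0^\infty\min\big((\vartheta-1)v,\ v^{-1/2}\big)\frac{dv}v\ll(\vartheta-1)^{1/3}.$$
In the expansions (2.6) of $P_n$ and $P_{n'}$, apply this with $\vartheta=p'/p$ to the terms with $d\mid D$. The remaining divisors are multiples of $p$ or $p'$. For these use $\|h_N\|_1\ll1+\log_+N$, which follows from (2.6) and (2.7). We get
$$\|P_n-P_{n'}\|_1\ll s(D)\Big(\frac{\log D}D\Big)^{1/3}+s(D)\frac{\log D}D\ll1.$$
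Since $\|R_n\|_1+\|R_{n'}\|_1\ll1$, this proves (6.4).

Now choose such pairs with $n_1<n_1'<n_2<n_2'<\cdots$ and $1+w(n_j)+w(n_j')\le4^{-j}s(n_j)$. The series
$$\varphi=\sum_{j\ge1}\frac{2^j}{s(n_j)}\big(H_{n_j}-H_{n_j'}\big)$$
converges in $L^1$. Its only nonzero coefficients are $\alpha_{n_j}=-\alpha_{n_j'}=2^j/s(n_j)$, and these are summable with weight $w$. By (6.1),
$$\big|\alpha_{n_j}U_{H_{n_j}}(-\pi/2,0)\big|\sim\frac8\pi\,2^j.$$
The terms of (1.2) are thus unbounded at $(-\pi/2,0)$, and the series diverges there. ∎
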